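\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}
\title{Reality of the Wave Function in the Encounter-Delayed-Choice Experiment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the encounter-delayed-choice (EDC) experiment, the second beam splitter of an interferometer is inserted while a photon is passing through the exit point. The experiment was offered as support for a realistic interpretation of the wave function, but its count rates can be explained without one. We prove that the states it prepares do enforce a precise form of realism. In every ontological model that reproduces the quantum predictions for one photon, each insertion time has exactly zero overlap with almost every other insertion time, although the wave functions can be arbitrarily close. No preparation independence, continuity, symmetry or noncontextuality is assumed. Earlier theorems free of such assumptions give only small overlaps. The result follows from a necessary and sufficient criterion: a random preparation forces the overlap to vanish almost surely if and only if $\tr\sqrt\rho=\infty$ for each of its subensembles of positive probability. We also determine how large the exceptional set of insertion times can be, and show that for $N$ insertion times the largest mean overlap is of order $1/\ln^2N$.
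\end{abstract}
\maketitle

Wheeler's delayed-choice experiment \cite{Wheeler,Jacques} asks what a photon is while it travels inside a Mach-Zehnder interferometer (MZI). Fringes appear when the output beam splitter BS$_2$ is in place and disappear when it is removed, even if the choice is made after the photon has entered. In the quantum version \cite{IT}, the choice is itself put in superposition.

Long, Qin, Yang and Li \cite{Long} introduced the encounter-delayed-choice (EDC) experiment, in which BS$_2$ is inserted during the passage of the photon. Only the back part of the pulse then interferes. They observed the predicted count rates and took them as support for their realistic interpretation (REIN), according to which the wave function is the photon's real form of existence. However, ordinary delayed-choice statistics also arise in theories where the wave function is only a state of knowledge \cite{Catani}, and we shall see that the EDC count rates do as well.

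Ontological models \cite{HS} make the question precise. A preparation produces a real, or ontic, state $\lambda$ with some probability distribution. Two preparations are distinct in reality when the overlap $\omega_C$ of their distributions is zero. This overlap never exceeds the quantum overlap $\omega_Q=1-\sqrt{1-|\langle\psi|\chi\rangle|^2}$ of the two states \cite{BCLM}. Overlap can be excluded if one assumes preparation independence \cite{PBR}, or continuity together with separability \cite{PPM}. Without further assumptions overlapping models exist \cite{Lewis}, and in every finite dimension there is one in which all nonorthogonal pairs overlap \cite{ABCL}. The ratio $\omega_C/\omega_Q$ must be small for certain nearly orthogonal states \cite{BCLM,Leifer,Branciard}. A bound at fixed inner product was obtained under a noncontextuality assumption \cite{Allen}.

The strongest result known to us is that of Saha, Ray, Manna and Leifer \cite{SRML}. They give $n$ states with $\omega_Q\ge1-\sqrt2\,n^{-1/4}$, each of which has $\omega_C\le n^{-1/4}$ with all but $n^{3/4}$ of the others. They reach $\omega_C=0$ by assuming that each pure state has a single distribution, however it is prepared, and that channels act on these distributions. They also show that no finite set of states can force $\omega_C=0$ for a nonorthogonal pair.

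In this article we obtain $\omega_C=0$ exactly, with no such assumption, for almost all pairs of EDC states. We first describe these states and prove three lemmas. We then characterize the preparation devices that force the overlap to vanish (Theorem \ref{crit}), and show that the EDC interferometer is one of them (Theorem \ref{edc}). Next we treat finitely many insertion times and a finite switching time (Theorem \ref{finite}). We end with a discussion. The work is entirely theoretical.

\vspace{0.5cm}
{\noindent\bf Results}

{\bf The EDC states.}
Label each instant of the pulse by the fraction $t\in[0,1]$ of the photon's probability that precedes it. This removes the envelope from the description. The Hilbert space is $\mathcal H=L^2([0,1];\mathbb C^4)$, with one component for each output port. Suppose that BS$_2$ is inserted when a fraction $x$ has passed. This fraction is called $P_p$ in Ref.~\cite{Long}, and we refer to it as the insertion time. The outgoing wave function is
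\begin{equation}\label{state}
\Psi_x(t)=\begin{cases}u,& t<x,\\ v,& t\ge x,\end{cases}
\end{equation}
where the unit vectors $u$ and $v$ are the output amplitudes of the open and the closed MZI.

We need only that $\eta=\|u-v\|$ is positive. The two-detector proposal of Ref.~\cite{Long} has $u=(e^{i\phi},1)/\sqrt2$ and $v=(e^{i\phi}-1,e^{i\phi}+1)/2$, so $\eta^2=2-\sqrt2$ for every phase $\phi$. In the four-detector realization $u\perp v$ and $\eta^2=2$. In either case
\begin{equation}\label{dist}
\|\Psi_x-\Psi_y\|^2=\eta^2|x-y|,
\end{equation}
which gives $\omega_Q\ge1-\eta\sqrt{|x-y|}$.

More generally, consider a device whose setting $x$ prepares a unit vector $\psi_x\in\mathcal H$. An ontological model consists of a measurable space $\Lambda$, a probability measure $\mu_x$ on $\Lambda$ for each setting, and response probabilities $\xi_M(k|\lambda)$ for each projective measurement $M=\{E_k\}$ with finitely many outcomes. They must satisfy
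\begin{equation}\label{born}
\int\xi_M(k|\lambda)\,d\mu_x(\lambda)=\langle\psi_x|E_k|\psi_x\rangle .
\end{equation}
Nothing else is assumed, not even that $\mu_x$ depends measurably on $x$. Since $\mathcal H$ is infinite-dimensional, Naimark's theorem realizes any finite positive operator-valued measure (POVM) on a finite-dimensional subspace as a projective measurement on $\mathcal H$. We may therefore use such POVMs freely.

If two probability measures $\nu$ and $\mu$ have densities $f$ and $g$ with respect to some measure $d\lambda$, their overlap is
\begin{equation}
\omega_C(\nu,\mu)=\int\min(f,g)\,d\lambda .
\end{equation}
It vanishes exactly when $\nu$ and $\mu$ are concentrated on disjoint sets. Then $\lambda$ reveals with certainty which of the two was prepared.

The count rates alone do not give this conclusion. Let $\lambda$ be simply the label $j$ of the detector that will click, with probability $x|u_j|^2+(1-x)|v_j|^2$. This reproduces the rates of the four-detector experiment and has $\omega_C(\mu_x,\mu_y)=1-|x-y|$. Other measurements on the same states are needed.

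\vspace{0.5cm}
{\bf Exclusion and sharing of ontic states.}
A finite set $S$ of settings is \emph{antidistinguishable} \cite{CFS} if some POVM $\{E_x\}_{x\in S}$ has $\langle\psi_x|E_x|\psi_x\rangle=0$ for all $x\in S$. We allow zero effects, so every larger set is then antidistinguishable too.

The first lemma is a variant of the eigenvalue condition of Johnston, Russo and Sikora \cite{JRS}.

\begin{lemma}\label{excl}
Suppose that $S$ is not antidistinguishable. Let $\rho=\sum_{x\in S}p_x\proj{\psi_x}$, with $p_x\ge0$ and $\sum_xp_x\le1$, have eigenvalues $s_1^2\ge s_2^2\ge\cdots$. Then $\sum_{k\ge2}s_k<1$. In particular, $\tr\sqrt\rho<2$.
\end{lemma}

\begin{proof}
Work in the span of the states. By semidefinite duality \cite{BJOP}, the minimum of $\sum_x\langle\psi_x|E_x|\psi_x\rangle$ over POVMs equals the maximum of $\tr Y$ over Hermitian $Y$ with $Y\le\proj{\psi_x}$ for all $x\in S$. Hence some such $Y$ has positive trace. It lies below a rank-one operator, so it has exactly one positive eigenvalue $y$. We can write
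\[
Y=y\,(\proj c-B),\quad B\ge0,\quad Bc=0,\quad\tr B<1,
\]
where $c$ is a unit vector. Note that $|\langle\psi_x|c\rangle|^2\ge y>0$.

For $z\perp c$, put $\alpha=\langle\psi_x|z\rangle/\langle\psi_x|c\rangle$. The vector $z-\alpha c$ is orthogonal to $\psi_x$, so the expectation of $Y$ in it is at most zero. This gives
\[
|\langle\psi_x|z\rangle|^2\le|\alpha|^2\le\langle z|B|z\rangle .
\]
With $P=1-\proj c$, it follows that $P\psi_x=B^{1/2}w_x$ for some $\|w_x\|\le1$.

The matrix $W$ with columns $\sqrt{p_x}\,\psi_x$ has singular values $s_k$. We have $PW=B^{1/2}W'$, where $W'$ has Hilbert-Schmidt norm at most one. By the Cauchy-Schwarz inequality, the trace norm of $PW$ is at most $\sqrt{\tr B}<1$. Since $W-PW$ has rank one, the $k$th singular value of $PW$ is at least $s_{k+1}$. Summing over $k$ proves the lemma.
\end{proof}

The second lemma is a weighted form of the counting argument of Refs.~\cite{BCLM,SRML}.

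\begin{lemma}\label{count}
Let $p$ be a probability distribution on finitely many settings. In any model, and for any probability measure $\nu$ on $\Lambda$,
\begin{equation}
\sum_xp(x)\,\omega_C(\nu,\mu_x)\le\max_S\,p(S),
\end{equation}
where $S$ runs over the sets that are not antidistinguishable.
\end{lemma}

\begin{proof}
Let $f_x$ be the density of $\mu_x$ with respect to $d\lambda=d\nu+\sum_xd\mu_x$. If $M$ antidistinguishes $S$, then
\begin{equation}\label{common}
\int\min_{x\in S}f_x\,d\lambda\le\sum_{x\in S}\int\xi_M(x|\lambda)f_x\,d\lambda=0 .
\end{equation}
There are finitely many sets $S$. Hence, for almost every $\lambda$, the set $S(\lambda)=\{x:f_x(\lambda)>0\}$ is not antidistinguishable. Also $\omega_C(\nu,\mu_x)\le\nu\{\lambda:x\in S(\lambda)\}$. Averaging over $x$ bounds the left side of the claim by $\int p(S(\lambda))\,d\nu$.
\end{proof}

The third lemma constructs models. It uses the idea of Refs.~\cite{Lewis,ABCL}, in which probability common to several states is pooled.

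\begin{lemma}\label{share}
Let $S$ be any set of settings. Suppose that $\psi_x=c+z_x$ and $\proj{z_x}\le B$ for all $x\in S$, where $\tr B\le\sigma^2$ and $0<\sigma<\|c\|\le1$. Then there is a model in which every $\mu_x$ with $x\in S$ gives probability $w=(\|c\|-\sigma)^2$ to the same ontic state. This can be done at once for any family of disjoint sets.
\end{lemma}

\begin{proof}
Put $\theta=\sigma/\|c\|$ and
\[
Y=(1-\theta)\proj c-(\theta^{-1}-1)B .
\]
The inequality $|a+b|^2\ge(1-\theta)|a|^2-(\theta^{-1}-1)|b|^2$ shows that $Y\le\proj{\psi_x}$ for $x\in S$. Moreover $\tr Y\ge w$. For a POVM $M=\{E_k\}$, the numbers $a_k=\max(0,\tr E_kY)$ therefore satisfy $a_k\le\langle\psi_x|E_k|\psi_x\rangle$ and $\sum_ka_k\ge w$.

Introduce an ontic state $\lambda_S$, and one more state $\lambda_x$ for each $x\in S$, with
\begin{align*}
\xi_M(k|\lambda_S)&=\frac{a_k}{\sum_ja_j},\\
\xi_M(k|\lambda_x)&=\frac{\langle\psi_x|E_k|\psi_x\rangle-w\,\xi_M(k|\lambda_S)}{1-w}.
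\end{align*}
Both are probability distributions. Let $\mu_x$ give weight $w$ to $\lambda_S$ and weight $1-w$ to $\lambda_x$. Then Eq.~(\ref{born}) holds. Disjoint sets are treated separately. Any remaining pure state is given an ontic state of its own, which responds according to the Born rule.
\end{proof}

Lemma \ref{share} applies to any two nonorthogonal states, with $c$ their midpoint after a choice of phase. A countable mixture of such models, as in Ref.~\cite{ABCL}, makes all nonorthogonal pairs in a countable set overlap. An exact result therefore needs uncountably many states.

\vspace{0.5cm}
{\bf A criterion for reality.}
Let the settings form a complete separable metric space $X$, let $\psi_x$ be continuous in $x$, and let $p$ be a Borel probability measure on $X$. For a finite measure $q$ and a Borel set $A$, write
\[
\rho_q=\int\proj{\psi_x}\,dq,\qquad\rho_A=\int_A\proj{\psi_x}\,dp .
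\]

\begin{theorem}\label{crit}
(a) Suppose that $\tr\sqrt{\rho_A}=\infty$ whenever $p(A)>0$. In any model, let $\nu$ be a probability measure on $\Lambda$, and let $Z_\delta$ be the closure of $\{y:\omega_C(\nu,\mu_y)\ge\delta\}$. Then $p(Z_\delta)=0$ for all $\delta>0$. In particular, for every $x$, $\omega_C(\mu_x,\mu_y)=0$ for $p$-almost every $y$.

(b) Suppose instead that $\tr\sqrt{\rho_A}<\infty$ for some $A$ with $p(A)>0$. Then for every $\epsilon>0$ there are a model and a set of settings of positive probability in which all pairs have $\omega_C\ge1-\epsilon$.
\end{theorem}

\begin{proof}
(a) Suppose that $p(Z_\delta)>0$, and let $p'$ be $p$ conditioned on $Z_\delta$. The settings with $\omega_C(\nu,\mu_y)\ge\delta$ are dense in $Z_\delta$. So there are finitely supported probability measures $p_n$ on these settings that converge weakly to $p'$. By Lemma \ref{count}, some finite set $S_n$ with $p_n(S_n)\ge\delta$ is not antidistinguishable. Let $q_n$ be the restriction of $p_n$ to $S_n$. Lemma \ref{excl} gives $\tr\sqrt{\rho_{q_n}}<2$.

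The sequence $p_n$ is tight and $q_n\le p_n$. By Prokhorov's theorem \cite{Bill}, a subsequence of $q_n$ converges weakly to a measure $q\le p'$ with $q(X)\ge\delta$. Along it, every matrix element of $\rho_{q_n}$ converges to that of $\rho_q$.

Let $\Pi$ project onto finitely many eigenvectors of $\rho_q$. Compression does not increase eigenvalues, so
\[
\tr\sqrt{\Pi\rho_q\Pi}=\lim_n\tr\sqrt{\Pi\rho_{q_n}\Pi}\le2 .
\]
Hence $\tr\sqrt{\rho_q}\le2$. The density $dq/dp$ exceeds some $a>0$ on a set $A$ with $p(A)>0$. Then $a\rho_A\le\rho_q$, so $\tr\sqrt{\rho_A}\le2/\sqrt a$, contrary to the hypothesis. For the last assertion, take $\nu=\mu_x$ and the union of the sets $Z_{1/m}$, $m=1,2,\dots$.

(b) Let $s_k^2$ be the nonzero eigenvalues of $\rho_A$ and $e_k$ the eigenvectors. For almost every $x\in A$, the vector $\psi_x$ lies in the closed span of the $e_k$. On this span put
\[
\|z\|_*^2=\sum_k|\langle e_k|z\rangle|^2/s_k .
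\]
Then $\int_A\|\psi_x\|_*^2\,dp=\sum_ks_k<\infty$, so this norm is finite for almost every $x\in A$.

The vectors of finite norm form a separable space. Thus, for any $\kappa>0$, countably many $\|\cdot\|_*$-balls of radius $\kappa$, centred at states of the device, cover almost all these states. One ball, with centre $c$, has positive probability. In it, $z=\psi_x-c$ satisfies $\proj z\le\kappa^2\sqrt{\rho_A}$ by the Cauchy-Schwarz inequality. Apply Lemma \ref{share} with $\sigma^2=\kappa^2\tr\sqrt{\rho_A}$ and $\kappa$ small.
\end{proof}

Every device confined to a finite-dimensional subspace falls under (b). So does every device with $X=[0,1]$ and $\|\psi_x-\psi_y\|\le C|x-y|^\alpha$ for some $\alpha>1/2$. Indeed, let $s_j^2$ be the eigenvalues of $\rho_p$. Approximating $\psi_x$ by a constant on each of $k$ equal intervals gives $\sum_{j>k}s_j^2\le C^2k^{-2\alpha}$. Hence $s_{2k}\le Ck^{-\alpha-1/2}$, which is summable. By Eq.~(\ref{dist}), the EDC states have exactly the borderline exponent $\alpha=1/2$.

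\vspace{0.5cm}
{\bf Reality of the EDC wave functions.}
We measure the exceptional set with the Hausdorff measures $\mathsf H_\beta$ of the gauges $h_\beta(r)=r\ln^\beta(1/r)$, defined for small $r$. For $\beta\ge0$, a set with $\mathsf H_\beta=0$ has zero length, and a set with $\mathsf H_\beta>0$ has Hausdorff dimension one.

We use Frostman's lemma \cite{BP}: a compact set with $\mathsf H_\beta>0$ carries a probability measure $q$ such that $q(I)\le Ch_\beta(|I|)$ for all short intervals $I$. Conversely, any set that carries such a measure has $\mathsf H_\beta>0$.

\begin{theorem}\label{edc}
(a) In every model of the EDC states, and for every $x\in[0,1]$,
\begin{equation}\label{main}
\omega_C(\mu_x,\mu_y)=0\quad\text{for almost every }y\in[0,1].
\end{equation}
More precisely, the set of $y$ with $\omega_C(\mu_x,\mu_y)>0$ has $\mathsf H_2=0$.

(b) For every $\beta>2$ and $\epsilon>0$ there is a model in which, for every $x$, the set of $y$ with $\omega_C(\mu_x,\mu_y)\ge1-\epsilon$ has $\mathsf H_\beta>0$.
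\end{theorem}

\begin{proof}
(a) We first show that, for a probability measure $q$ on $[0,1]$,
\begin{equation}\label{div}
q(I)\le Ch_2(|I|)\ \text{for short }I\ \Longrightarrow\ \tr\sqrt{\rho_q}=\infty .
\end{equation}
For Lebesgue measure this is essentially the classical fact that the Volterra integration operator is not of trace class.

Define $W:L^2(q)\to\mathcal H$ by $Wg=\int g(x)\Psi_x\,dq$. Then $\rho_q=WW^\dagger$, so $\tr\sqrt{\rho_q}$ is the sum of the singular values $s_k$ of $W$. Since $q$ has no atoms, we can cut $[0,1]$ into $3k$ consecutive intervals $I_1,J_1,L_1,\dots,I_k,J_k,L_k$, each of mass $1/(3k)$. The functions
\[
g_j=\sqrt{3k/2}\,(1_{L_j}-1_{I_j})
\]
are orthonormal and have mean zero. By Eq.~(\ref{state}),
\[
(Wg_j)(t)=(u-v)\int_{x>t}g_j\,dq .
\]
This vanishes outside $I_j\cup J_j\cup L_j$ and equals $(u-v)/\sqrt{6k}$ on $J_j$. The $k$ vectors $Wg_j$ are therefore orthogonal, and the min-max principle gives
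\[
s_k^2\ge\frac{\eta^2}{6k}\min_j|J_j| .
\]
The bound on $q$ implies $|J_j|\ge c_1/(k\ln^2k)$ for large $k$, with a constant $c_1>0$. Hence $s_k\ge c_2/(k\ln k)$ with $c_2>0$. The sum diverges, which proves (\ref{div}).

Now take $\nu=\mu_x$, and suppose that one of the compact sets $Z_\delta$ has $\mathsf H_2>0$. Frostman's lemma gives a probability measure $p$ on $Z_\delta$ that satisfies the hypothesis of (\ref{div}). So does $p$ conditioned on any set of positive probability. Theorem \ref{crit}(a) then gives $p(Z_\delta)=0$, a contradiction. Thus every $Z_{1/m}$ has $\mathsf H_2=0$, and so has their union.

(b) Take an integer $m\ge2\beta$. Choose a set $D$ of positive integers that contains $1,\dots,m$ and has
\[
d_j=m+\lfloor\beta\log_2(j/m)\rfloor
\]
elements up to $j$, for each $j\ge m$. This is possible because $d_j$ increases by at most one at each step. Fix a binary expansion of every $x$. Put two insertion times in the same class if their digits agree at all positions in $D$.

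Let $x_j$ be $x$ truncated to $j$ digits. Then
\[
\Psi_x=c+\sum_{j>m}z_j,\qquad z_j=\Psi_{x_j}-\Psi_{x_{j-1}},
\]
where the unit vector $c=\Psi_{x_m}$ is common to the class. Either $z_j=0$, or $z_j$ has squared norm $\eta^22^{-j}$ and is fixed by the first $j-1$ digits. Within a class these digits can be chosen in $2^{j-1-d_{j-1}}$ ways. Summing the corresponding operators $\proj{z_j}$ gives an operator $B_j$, common to the class, with
\[
\proj{z_j}\le B_j,\qquad\tr B_j=\eta^22^{-1-d_{j-1}}=:a_j^2 .
\]
Put $\sigma=\sum_{j>m}a_j$ and $B=\sigma\sum_{j>m}B_j/a_j$. Then $\tr B=\sigma^2$, and $z=\Psi_x-c$ satisfies $\proj z\le B$ by the Cauchy-Schwarz inequality. Moreover,
\[
\sigma\le\eta2^{-m/2}\sum_{j\ge m}\Big(\frac mj\Big)^{\beta/2}
\le\eta2^{-m/2}\Big(1+\frac{2m}{\beta-2}\Big).
\]
For large $m$, Lemma \ref{share} gives a model in which each class shares an ontic state with weight at least $1-\epsilon$.

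Finally, choose the digits outside $D$ independently and uniformly. This defines a probability measure on the class. It gives a dyadic interval of length $2^{-j}$ a mass of at most $2^{d_j-j}\le Ch_\beta(2^{-j})$. Any short interval is covered by two dyadic intervals of comparable length, so the class has $\mathsf H_\beta>0$.
\end{proof}

Since Eq.~(\ref{main}) holds for values of $y$ arbitrarily close to $x$, we have $\omega_C=0$ for pairs with $\omega_Q$ arbitrarily close to one. The same states also give a result about every wave function.

\begin{corollary}
Consider any model of all pure states of an infinite-dimensional separable Hilbert space. For every state $\psi$ and every $0\le\gamma<1$, there is a state $\chi$ with $\langle\psi|\chi\rangle=\gamma$ and $\omega_C(\mu_\psi,\mu_\chi)=0$.
\end{corollary}

\begin{proof}
Let $V$ map $\mathcal H$ isometrically into the orthogonal complement of $\psi$, and put $\chi_y=\gamma\psi+\sqrt{1-\gamma^2}\,V\Psi_y$ with $y$ uniform on $[0,1]$. The compression of $\rho_A$ to that complement is a positive multiple of a copy of the corresponding EDC operator. By (\ref{div}), $\tr\sqrt{\rho_A}=\infty$ for every set $A$ of positive length. Theorem \ref{crit}(a) with $\nu=\mu_\psi$ shows that almost every $\chi_y$ will do.
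\end{proof}

In particular, the models of Ref.~\cite{ABCL}, in which all nonorthogonal pairs overlap, have no counterpart in infinite dimension.

\vspace{0.5cm}
{\bf A finite EDC test.}
An experiment uses finitely many insertion times and a switch of finite speed. Take $x=1/N,2/N,\dots,1$, and let the insertion last for a fraction $\tau<1/N$ of the pulse. The normalized wave function is $u$ for $t<x$ and $v$ for $t\ge x+\tau$, and it is arbitrary in between.

For $\tau=0$, let $K_N$ be the largest number of these states that share an ontic state in some model, in the sense that $\int\min_xf_x\,d\lambda>0$. Let $\Omega_N$ be the supremum, over models, of the mean of $\omega_C$ over distinct pairs. Put
\[
\Delta_N=\frac{\pi^2}{\eta^2\ln^2N}.
\]

\begin{theorem}\label{finite}
(a) Let $r=1/N-\tau$, and let $n\ge3$ satisfy
\begin{equation}\label{cond}
\eta^2\,r\,n\ln^2(n/2)\ge\pi^2 .
\end{equation}
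Then any $n$ of the states are antidistinguishable. In every model, the overlaps of one state with all the others sum to at most $n-2$.

(b) For $\tau=0$ and $N\to\infty$,
\begin{gather}
K_N=(1+o(1))\,N\Delta_N,\\
(\tfrac1{16}-o(1))\,\Delta_N\le\Omega_N\le(1+o(1))\,\Delta_N .
\end{gather}
\end{theorem}

\begin{proof}
(a) Take $n$ of the insertion times, $y_1<\dots<y_n$. For $k=1,\dots,n-1$, let $b_k$ equal $(u-v)/(\eta\sqrt r)$ on $(y_k+\tau,\,y_k+\tau+r)$ and zero elsewhere. These vectors are orthonormal, and
\[
\langle b_k|\Psi_{y_i}\rangle=\sqrt r\,(\alpha+\eta T_{ki}).
\]
Here $\alpha=\langle u-v|v\rangle/\eta$, while $T_{ki}=1$ for $i>k$ and $T_{ki}=0$ otherwise.

Let $W$ have columns $\Psi_{y_i}/\sqrt n$ and let $Q$ have rows $\langle b_k|$. Let $\Pi$ project onto the vectors of $\mathbb C^n$ whose entries sum to zero. Then
\[
QW\Pi=\eta\sqrt{r/n}\;T\Pi .
\]
Let $G$ be the $n\times(n-1)$ matrix with $G_{l+1,l}=1$, $G_{l,l}=-1$ and all other entries zero. Its range is that of $\Pi$, and $TG=1$. So $T\Pi$ is the pseudo-inverse of $G$. The matrix $G^\dagger G$ is tridiagonal, with diagonal entries $2$ and neighbouring entries $-1$. Its eigenvalues are $4\sin^2(\pi k/2n)$ for $k=1,\dots,n-1$.

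Since $Q$ and $\Pi$ are contractions, the singular values of $W$ obey
\[
s_k\ge\frac{\eta\sqrt{r/n}}{2\sin(\pi k/2n)}\ge\frac{\eta\sqrt{rn}}{\pi k},\qquad k\le n-1 .
\]
Therefore $\sum_{k\ge2}s_k\ge(\eta/\pi)\sqrt{rn}\,\ln(n/2)\ge1$. By Lemma \ref{excl}, the set is antidistinguishable. Lemma \ref{count}, with uniform $p$ and $\nu=\mu_x$, now gives $\sum_y\omega_C(\mu_x,\mu_y)\le n-1$. The term $y=x$ equals one.

(b) For fixed $\epsilon>0$ and large $N$, the integer $n=\lceil(1+\epsilon)N\Delta_N\rceil$ satisfies (\ref{cond}). Part (a) and Eq.~(\ref{common}) then give both upper bounds.

For the lower bounds we use a Fourier basis, in the spirit of the treatment of circulant sets in Ref.~\cite{JRS}. Take a block of $n$ consecutive insertion times, and the $n$ bins of length $1/N$ that end at them. Let $b_k$ now be the unit vector equal to $\sqrt N(u-v)/\eta$ on the $k$th bin and zero elsewhere. Let $c$ equal $u$ before the bins, $(u+v)/2$ on them, and $v$ after them. Then $\|c\|^2=1-\eta^2n/(4N)$, and the $i$th state of the block is $c+z_i$ with
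\[
z_i=\frac{\eta}{2\sqrt N}\Big(\sum_{k\le i}b_k-\sum_{k>i}b_k\Big).
\]
For $l=0,\dots,n-1$, put $\theta_l=(2l+1)\pi/(2n)$ and $\zeta_l=\exp(2\mathrm i\theta_l)$. The vectors $e_l=n^{-1/2}\sum_k\zeta_l^kb_k$ are an orthonormal basis of the span of the $b_k$. Summing the geometric series, with $\zeta_l^n=-1$, gives
\[
|\langle e_l|z_i\rangle|=\frac{\eta}{2\sqrt{Nn}\,\sin\theta_l}=:a_l ,
\]
which does not depend on $i$.

Put $\sigma=\sum_la_l$ and $B=\sigma\sum_la_l\proj{e_l}$. Then $\proj{z_i}\le B$ and $\tr B=\sigma^2$. From $1/\sin\theta\le1/\theta+1/(\pi-\theta)$ and $\sum_{l<n}(2l+1)^{-1}\le(\ln n+3)/2$ we obtain
\[
\sigma\le\frac\eta\pi\sqrt{\frac nN}\,(\ln n+3).
\]
Choose $n=\lfloor\kappa^2N\Delta_N\rfloor$ with $0<\kappa<1$. Then $\sigma\le\kappa+o(1)$ and $\|c\|\to1$. By Lemma \ref{share}, the block can share an ontic state with weight at least $(1-\kappa)^2-o(1)$. Letting $\kappa$ approach one gives the lower bound on $K_N$.

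For $\Omega_N$, take $\kappa=1/2$ and use $\lfloor N/n\rfloor$ disjoint blocks. A fraction $(1/4-o(1))\Delta_N$ of all pairs lie within a block, and each such pair has overlap at least $1/4-o(1)$.
\end{proof}

For example, in the four-detector arrangement with $N=1000$ and $\tau=0$, condition (\ref{cond}) holds for $n=223$. The mean of $\omega_C$ is then at most $221/999<0.23$, while the mean of $\omega_Q$ is about $1/3$. With a finite switching time, the choice $N=\lfloor1/(2\tau)\rfloor$ bounds the mean overlap by $O(1/\ln^2(1/\tau))$.

\vspace{0.5cm}
{\noindent\bf Discussion}

We have shown that the EDC states turn a central claim of the REIN into a theorem. Fix one insertion time and draw another at random. With probability one, the ontic state of the photon reveals with certainty which of the two wave functions was prepared. This holds in every ontological model of the photon, including models that treat the wave function as knowledge. Compared with Ref.~\cite{SRML}, the overlap is exactly zero, the system and the family of states are fixed, and no assumption about transformations is used.

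Theorem \ref{crit} also explains why the encounter matters. The states prepared in Wheeler's experiment and in its quantum version span a finite-dimensional space, so they cannot force the overlap to vanish almost surely. Nor can any smooth one-parameter modulation of the pulse. Inserting the beam splitter inside the pulse leaves an edge in the wave function, and this edge makes $\tr\sqrt\rho$ diverge logarithmically.

The conclusion has limits. ``Almost every'' cannot be replaced by ``every'', because Theorem \ref{edc}(b) permits an exceptional set of dimension one. The theorems say nothing about the REIN account of collapse, or about whether there are further variables besides the wave function. Equation (\ref{state}) uses the same idealization as Ref.~\cite{Long}, an instantaneous switch acting on one photon. In field theory a sudden switch also creates photons \cite{Rukan}. The corollary does not depend on this idealization, and Theorem \ref{finite}(a) allows a switch of finite duration.

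Finally, the test requires interference between different parts of the pulse, which the detectors of Ref.~\cite{Long} do not record. Imperfect exclusion can be included through the noise-robust inequalities of Ref.~\cite{SRML}, but the number of measurements is then very large, and we claim no practical noise tolerance. For finite $N$, the specially designed states of Ref.~\cite{SRML} give a faster decay of the overlap. Theorem \ref{finite} shows that the logarithmic rate is the true one for the EDC states. The exact constant in $\Omega_N$ remains open.

\end{document}
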